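\documentclass{amsart}
\usepackage{amssymb,enumerate,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Rigid modules]{Non-free rigid modules over Gorenstein domains\\
of embedding dimension six}
\author{Claude}
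\date{Autonomous unpublished manuscript}

\keywords{Torsion in tensor products, Gorenstein ring, rigid module,
self-associated points}
\subjclass[2020]{13C14 (primary); 13D07, 13H10 (secondary)}

\begin{abstract}
The conjecture of Huneke and Wiegand on torsion in tensor products is known to
fail over a Gorenstein domain of embedding dimension $12$ and multiplicity $24$.
We halve both numbers. In every characteristic there is a one-dimensional
Gorenstein local domain of embedding dimension $6$ and multiplicity $12$ with a
torsion-free rigid module that is not free. The module has rank five, and the
proof needs no computer. In characteristic zero the domain can be taken standard
graded, and then its multiplicity is the least possible for its embedding
dimension.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $R$ be a Gorenstein local domain of Krull dimension one and $M$ a
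finitely generated torsion-free $R$-module. Huneke and Wiegand~\cite{HW}
conjectured that $M$ is free whenever $M\otimes_R\Hom_R(M,R)$ is torsion-free.
This hypothesis holds if and only if $M$ is \emph{rigid}, meaning that
\[
  \Ext^1_R(M,M)=0\,;
\]
see \cite[Proposition~4.3]{HIW}, which is Proposition~5.1 in the arXiv version.
The conjecture is true for hypersurfaces~\cite{HW} and for ideals in rings of
multiplicity at most $8$~\cite{HIW}. It is also true for ideals in
equicharacteristic rings of embedding dimension $3$~\cite{CGI}, and for monomial
ideals in Gorenstein numerical semigroup rings of multiplicity $9$~\cite{GJO}.

It is false in general. Christensen, Gerko, and Iyengar~\cite{CGI} exhibit a
non-principal rigid ideal in a standard graded domain over $\mathbb Q$ of
embedding dimension $12$ and multiplicity $24$. Pham~\cite{Pham} gives one in a
numerical semigroup ring, over any field, of embedding dimension $26$ and
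multiplicity $56$. To our knowledge $12$ and $24$ are the smallest values on
record. We prove the following.

\begin{theorem}
\label{thm:main}
\begin{enumerate}[\rm(a)]
\item Let $k$ be any algebraically closed field. There is a Gorenstein local
domain of dimension one containing $k$, with residue field $k$, embedding
dimension $6$ and multiplicity $12$, that has a non-free rigid torsion-free
module of rank $5$.
\item Over a suitable field of characteristic zero there is a standard graded
Gorenstein domain with Hilbert series $(1+5x+5x^2+x^3)/(1-x)$ that has a graded
module with these properties. Its completion is a complete local domain for
which the conjecture fails.
\end{enumerate}
\end{theorem}

The conjecture then fails in every embedding dimension $n\ge 6$; see
Remark~\ref{rem:larger}. In the other direction, Corollary~\ref{cor:bound} shows
that a standard graded counterexample of embedding dimension $n$ has
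multiplicity at least $2n$, so the ring in (b) attains this bound.

Our modules are not ideals, and we do not lower the record for ideals. We also
do not decide whether $6$ is the least possible embedding dimension, nor whether
the conjecture holds for complete intersections.

\subsection*{Where this comes from}
The rings are those of \cite[Section~2]{CGI}, with the field extension used
there replaced by a product of fields. They are cones over self-associated
points, whose Gorenstein property is discussed by Eisenbud and
Popescu~\cite{EP}. What is new is the module. A cone over twelve points is
reducible, and rigid modules supported on part of a reducible curve are easy to
find. We find six of them, each missing two of the twelve branches, with no
extensions between them. Every branch is missed exactly once, so their direct
sum has constant rank and descends to a domain.

Each summand comes from a ruling of a quadric of rank four, as does the
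three-dimensional example in \cite[Example~4.1]{HW}. The artinian reductions of
our rings have the same Hilbert series as the algebras with which Jorgensen and
\c{S}ega~\cite{JS} disproved a conjecture of Auslander, but we make no use of
their construction.

\section{Gorenstein rings of dimension one}

\noindent Until Section~\ref{sec:domains} the field $k$ is algebraically closed.
Let $\Gamma$ be a set of twelve points and $L\coloneqq k^\Gamma$ the algebra of
functions on it. For $Y\subseteq\Gamma$, let $L_Y\cong k^Y$ be the ideal of
functions that vanish off $Y$. The product of two subspaces of $L$ is the span
of the products of their elements.

\begin{definition}
\label{defn:R}
A \emph{self-dual pair} $(f,W)$ consists of a functional
\[
  f\colon L\to k\,,\qquad f(x)=\sum_{\gamma\in\Gamma}\mu_\gamma x(\gamma)
  \quad\text{with every }\mu_\gamma\neq0\,,
\]
and a subspace $W\subset L$ of rank $6$ with $f(W^2)=0$. The pair is
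\emph{in general position} if no nonzero element of $W$ vanishes at six points.
Equivalently, the values of an element of $W$ at any six points can be
prescribed arbitrarily. With $H\coloneqq\Ker f$, set
\[
  R\coloneqq k\oplus Wt\oplus Ht^2\oplus\bigoplus_{i\ge3}Lt^i\ \subset\ L[t]\,.
\]
\end{definition}

The form $(x,y)\mapsto f(xy)$ is nondegenerate on each $L_Y$, and $\perp$ always
refers to it. In $L$ one has $W^\perp=W$ and $H^\perp=k$. The next proof follows
that of \cite[Proposition~2.2]{CGI}.

\begin{proposition}
\label{prop:gorenstein}
If $(f,W)$ is in general position, then $R$ is a reduced standard graded
Gorenstein ring of dimension one, with Hilbert series
$(1+5x+5x^2+x^3)/(1-x)$.
\end{proposition}

\begin{proof}
An element $x\in(W^2)^\perp$ satisfies $xW\subseteq W^\perp=W$. The elements of
$W$ supported on seven given points form a line, spanned by a function with no
zero among those points. So $x$ is constant on any seven points, hence constant,
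and $W^2=H$. For $\gamma\ne\delta$, the space $H$ has an element with support
$\{\gamma,\delta\}$, and $W$ has an element vanishing at $\delta$ but not at
$\gamma$. Hence $WH=L=WL$, and $R$ is standard graded. It is reduced, being a
subring of $L[t]$, and its Hilbert function is $1,6,11,12,12,\dots$.

Choose $w\in W$ without zeros. Then $wt$ is a regular element and
\[
  R/wtR= k\oplus (W/kw)t\oplus (H/wW)t^2\oplus (L/wH)t^3\,.
\]
The functional $x\mapsto f(x/w)$ identifies the last summand with $k$. The
product of degrees one and two becomes $(a,h)\mapsto f(ah/w)$, and this pairing
is perfect because $H^\perp=k$ and $W^\perp=W$. So the socle has rank one, and
$R$ is Gorenstein.
\end{proof}

Inverting $wt$ turns $R$ into $L[t,t^{-1}]$. In particular, the minimal primes
of $R$ correspond to the points of $\Gamma$.

\section{Rigid modules}

\noindent Let $(f,W)$ be a self-dual pair and $P\subset\Gamma$ a set of two
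points such that the evaluation map $W\to k^P$ is onto. Put
\[
  Y\coloneqq\Gamma\setminus P\qquad\text{and}\qquad C\coloneqq W\cap L_Y\,,
\]
so that $\rank_kC=4$. An element of $W$ supported on $P$ is orthogonal to $W$,
hence zero. Comparing ranks, one sees that restriction to $Y$ maps $W$
isomorphically onto the orthogonal complement $C^\perp$ of $C$ in $L_Y$.

For a subspace $U\subset L_Y$ with basis $u_0,u_1$, the space of linear syzygies
is
\[
  Z(U)\coloneqq\{(a,b)\in W\times W\mid au_0+bu_1=0\}\,.
\]

\begin{definition}
\label{defn:admissible}
An \emph{admissible factorization at $P$} is a pair of subspaces
$U,V\subset L_Y$ of rank two, with $UV=C$, such that:
\begin{enumerate}[\quad\rm(1)]
\item no nonzero element of $U$ or of $V$ vanishes at two points of $Y$;
\item $\rank_kU^2V^2=9$;
\item evaluation at either point of $P$ maps $Z(U)$ onto $k^2$, and also maps
$Z(V)$ onto $k^2$.
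\end{enumerate}
We write $M_U$ for the $R$-submodule of $L[t]$ generated by $U$.
\end{definition}

The definition is symmetric in $U$ and $V$. By (1), neither space has a common
zero in $Y$.

\begin{lemma}
\label{lem:syzygies}
Let $(U,V)$ be an admissible factorization at $P$. Take orthogonal complements
in $L_Y$.
\begin{enumerate}[\quad\rm(a)]
\item The rule $\omega|_Y=(wu_1,-wu_0)$ defines an isomorphism $\omega\mapsto w$
from $Z(U)$ to $(U^2V)^\perp$, and these spaces have rank $4$.
\item An element of $Z(U)$ that vanishes at one point of $P$ has the form
$(vu_1,-vu_0)$ with $v\in V$. In particular it vanishes at both.
\item One has $M_U=U\oplus V^\perp t\oplus\bigoplus_{i\ge2}L_Yt^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $U$ has no common zero in $Y$, the solutions of $au_0+bu_1=0$ in $L_Y$
are the pairs $(wu_1,-wu_0)$ with $w\in L_Y$. Such a pair extends to $W\times W$,
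necessarily uniquely, if and only if $wU\subseteq C^\perp$, that is,
$w\in(U^2V)^\perp$. By (2) the map $\Sym^2U\otimes\Sym^2V\to L_Y$ is injective.
Hence so is $\Sym^2U\otimes V\to L_Y$, and $U^2V$ has rank $6$.

(b) By (a) and (3), the kernel of evaluation at a point of $P$ has rank $2$. It
contains the pairs $(vu_1,-vu_0)$, which already form a space of rank $2$.

(c) The space $WU$ has rank $12-4=8$, and it lies in $V^\perp$ since $f(WC)=0$.
So $WU=V^\perp$. In higher degrees, use that $H$ restricts onto $L_Y$.
\end{proof}

\begin{lemma}
\label{lem:independent}
Let $(U,V)$ and $(U',V')$ be admissible factorizations at disjoint pairs $P$ and
$P'$. The multiplication maps from $U\otimes V'$ and from $V\otimes V'$ to $L$
are injective.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $U\otimes V'$. Suppose
$u_0v_0'+u_1v_1'=0$, with $v_0',v_1'\in V'$ not both zero. By (1) we may write
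$P=\{p,q\}$ so that $v_0'$ and $v_1'$ do not both vanish at $q$. Again by (1),
there is $u'\in U'$ with $u'(p)=0$ and $u'(q)\neq0$. Since $U'V'\subset W$, the
pair $(u'v_0',u'v_1')$ lies in $Z(U)$. It vanishes at $p$ but not at $q$, which
contradicts Lemma~\ref{lem:syzygies}(b).
\end{proof}

\begin{proposition}
\label{prop:ext}
Assume $(f,W)$ is in general position, and let $(U,V)$ and $(U',V')$ be
admissible factorizations at $P$ and $P'$. If the two factorizations are equal,
or if $P\cap P'=\varnothing$, then
\[
  \Ext^1_R(M_U,M_{U'})=0\,.
\]
\end{proposition}

\begin{proof}
Set $M\coloneqq M_U$, $N\coloneqq M_{U'}$, $Y'\coloneqq\Gamma\setminus P'$ and
$T\coloneqq Y\cap Y'$. Thus $|T|=10$ in the \emph{equal case} and $|T|=8$ in the
\emph{disjoint case}. Let $\Omega$ be the kernel of the map $R^2\to M$ given by
$u_0,u_1$; its component of degree one is $Z(U)t$. In each degree $j$ there is
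an exact sequence
\[
  0\to\Hom_R(M,N)_j\to N_j\oplus N_j\xrightarrow{\ \rho_j\ }
  \Hom_R(\Omega,N)_j\to\Ext^1_R(M,N)_j\to0\,.
\]
We show that every $\rho_j$ is onto.

All the modules involved are torsion-free, so homomorphisms between them are
determined after extending scalars to $L[t,t^{-1}]$. Hence
\[
  \Hom_R(M,N)_j=\{ht^j\mid h\in L_T\text{ and }ht^jU\subseteq N_j\}\,.
\]
To describe maps out of $\Omega$, put
\[
  \Omega(\gamma)\coloneqq\{(a,b)\in k^2\mid au_0(\gamma)+bu_1(\gamma)=0\}
  \quad\text{and}\quad
  \Phi\coloneqq\bigoplus_{\gamma\in Y'}\Omega(\gamma)^*\,.
\]
The space $\Omega(\gamma)$ is a line for $\gamma\in Y$ and is $k^2$ for
$\gamma\in P$. Therefore
\[
  \rank_k\Phi=20-|T|\,.
\]
A homomorphism $\Omega\to N$ of degree $j$ has the form
$\omega t^i\mapsto\phi(\omega)t^{i+j}$ for a unique $\phi=(\phi_\gamma)\in\Phi$,
where $\phi(\omega)\in L_{Y'}$ is the function
$\gamma\mapsto\phi_\gamma(\omega(\gamma))$. Such a $\phi$ satisfies
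\begin{equation}
\label{eq:phi}
  \phi(Z(U))\,t^{j+1}\subseteq N_{j+1}\,.
\end{equation}
Evaluation maps $Z(U)$ onto every $\Omega(\gamma)$. For $\gamma\in Y$ this holds
because $V$ has no common zero, and for $\gamma\in P$ it is condition (3). So
$\phi(Z(U))=0$ only if $\phi=0$.

\smallskip
\emph{Degrees $j\le-2$.} Here $N_{j+1}=0$, so \eqref{eq:phi} gives $\phi=0$.

\smallskip
\emph{Degree $j=-1$.} Here $\phi(Z(U))\subseteq U'$. Suppose $\phi\neq0$. Then
$\phi(Z(U))$ contains a nonzero element of $U'$. By (1), $\phi_\gamma\ne0$ for at
least nine points $\gamma$, and at least seven of them lie in $Y$. As
$\rank_kZ(U)>\rank_kU'$, some nonzero $\omega\in Z(U)$ has $\phi(\omega)=0$. It
vanishes at those seven points, because $\Omega(\gamma)$ is a line there. This
contradicts general position. Hence $\Hom_R(\Omega,N)_{-1}=0$.

\smallskip
\emph{Degree $j=0$.} By Lemma~\ref{lem:syzygies}(c), condition \eqref{eq:phi}
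says that $\phi$ annihilates the image of
\[
  \theta\colon Z(U)\otimes V'\longrightarrow\Phi^*\,,\qquad
  \omega\otimes v'\longmapsto
  \bigl(\mu_\gamma v'(\gamma)\omega(\gamma)\bigr)_{\gamma\in Y'}\,.
\]
The source of $\theta$ has rank $8$, so
\begin{equation}
\label{eq:bound}
  \rank_k\Hom_R(\Omega,N)_0\le 12-|T|+\rank_k\Ker\theta\,.
\end{equation}

In the equal case, Lemma~\ref{lem:syzygies}(a) identifies $\Ker\theta$ with the
kernel of the multiplication map $(U^2V)^\perp\otimes V\to L_Y$. Let $v_0,v_1$
be a basis of $V$. This kernel consists of the tensors
$xv_1\otimes v_0-xv_0\otimes v_1$ with $x\in L_Y$ and $xV\subseteq(U^2V)^\perp$,
that is, with $x\in(U^2V^2)^\perp$. By (2) it has rank one, so the bound in
\eqref{eq:bound} is $3$.

Now suppose $h\in L_Y$ satisfies $hU\subseteq U$. For $\gamma\in Y$,
multiplication by $h$ preserves the line of elements of $U$ vanishing at
$\gamma$. By (1), $h$ is then constant on $Y\setminus\{\gamma\}$. As $\gamma$ is
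arbitrary, $\Hom_R(M,M)_0=k$. Thus $\rho_0$ has rank $4-1=3$, and it is onto.

In the disjoint case, write $P=\{p,q\}$. By (1), the space $V'$ has a basis
$v_0',v_1'$ with $v_0'(p)=0=v_1'(q)$, and then $v_0'(q)$ and $v_1'(p)$ are
nonzero. Let $\omega_0\otimes v_0'+\omega_1\otimes v_1'$ be in $\Ker\theta$.
Evaluating at $p$ and $q$ gives $\omega_1(p)=0$ and $\omega_0(q)=0$. By
Lemma~\ref{lem:syzygies}(b), $\omega_i=(v_iu_1,-v_iu_0)$ for some $v_i\in V$.
Evaluating on $T$ gives $v_0v_0'+v_1v_1'=0$, so $v_0=v_1=0$ by
Lemma~\ref{lem:independent}. Hence $\theta$ is injective, and the bound in
\eqref{eq:bound} is $4$.

No nonzero element of $U'$ is supported on the eight points of $T$, so
$\Hom_R(M,N)_0=0$. Thus $\rho_0$ has rank $4$, and it is onto.

\smallskip
\emph{Degree $j=1$.} By Lemma~\ref{lem:syzygies}(c), $\Hom_R(M,N)_1$ is the
orthogonal complement of $UV'$ in $L_T$. The space $UV'$ has rank $4$: in the
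equal case it is $C$, and in the disjoint case Lemma~\ref{lem:independent}
applies. So $\rho_1$ has rank $16-(|T|-4)=\rank_k\Phi$, and it is onto.

\smallskip
\emph{Degrees $j\ge2$.} Here $N_j=L_{Y'}t^j$, and $\rho_j$ is the direct sum of
the surjections $(k^2)^*\to\Omega(\gamma)^*$.
\end{proof}

\begin{corollary}
\label{cor:rigid}
Let $(f,W)$ be in general position. Let $\Gamma=P_1\sqcup\dots\sqcup P_6$ be a
partition into pairs, and $(U_i,V_i)$ an admissible factorization at $P_i$. Then
\[
  M\coloneqq M_{U_1}\oplus\dots\oplus M_{U_6}
\]
is a torsion-free rigid $R$-module that has rank $5$ at every minimal prime and
is not free.
\end{corollary}

\begin{proof}
Rigidity follows from Proposition~\ref{prop:ext}. The summand $M_{U_i}$ has rank
one at the points outside $P_i$ and rank zero at those in $P_i$, so $M$ has rank
$5$ everywhere. It needs $12$ generators, so it is not free.
\end{proof}

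\subsection*{A numerical constraint}
One could try the same construction on $2n$ points, with $\rank_kW=n$. For $C$
to have rank $4$, the set $Y$ should have $n+4$ points. Since $U^2V^2=C^2$ lies
in the hyperplane $L_Y\cap\Ker f$, condition (2) forces $n\ge6$. On the other
hand, a factorization requires the map $\Sym^2C\to L_Y\cap\Ker f$ to have a
kernel, and for $n\le6$ this is automatic. At $n=6$ both requirements can be met
without any special choice of $W$.

\section{Verification by hand}

\noindent We show that the hypotheses of Corollary~\ref{cor:rigid} hold for a
general self-dual pair. They are open conditions on an irreducible variety, so
they can be tested on separate examples.

\begin{example}
\label{ex:RS}
Identify $\Gamma$ with the set of roots of a separable polynomial $g$ of degree
$12$. Put $\mu_\gamma\coloneqq1/g'(\gamma)$, and let $W$ consist of the
polynomials of degree at most $5$. By Lagrange interpolation, $f$ kills the
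polynomials of degree at most $10$. So $(f,W)$ is a self-dual pair, and it is in
general position.
\end{example}

\begin{example}
\label{ex:admissible}
Fix $s\in k\setminus\{0,1\}$ and consider
\[
  \pi(x)\coloneqq x^{10}-(2s-1)x^5-c\,,\qquad\text{where } c=c_0+c_1x\,.
\]
Choose $c_0,c_1\in k$ so that $\pi$ has ten distinct roots with distinct cubes.
A general choice will do. Indeed, if $a$ is a double root, or if $a\ne0$ and
$\varepsilon a$ are both roots for a primitive cube root of unity $\varepsilon$,
then $(c_0,c_1)$ is determined by $a$ and $\varepsilon$.

Let $Y$ be the set of roots, so that $L_Y=k[x]/(\pi)$, and let $P=\{p,q\}$. Put
$\mu_\gamma\coloneqq1/\pi'(\gamma)$ on $Y$, and $\mu_p\coloneqq-1$,
$\mu_q\coloneqq1$. On $L_Y$ the functional $f$ extracts the coefficient of $x^9$
in the remainder modulo $\pi$. Therefore
\[
  f(x^9)=1\,,\qquad f(x^{14})=2s-1\,,\qquad
  f(x^n)=0\ \text{ for all other } n\le 14\,.
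\]
Let $W$ be spanned by $1,x,x^3,x^4\in L_Y$ and by two further functions $y$ and
$z$:
\[
\begin{array}{c|ccc}
 & \text{on }Y & \text{at }p & \text{at }q\\ \hline
 y & x^2 & 1 & 1\\
 z & x^7 & s & s-1
\end{array}
\]
The values of $f$ above show that $1,x,x^3,x^4$ are orthogonal to $W$. Moreover,
\[
  f(y^2)=-1+1\,,\quad f(yz)=1-s+(s-1)\,,\quad f(z^2)=(2s-1)-s^2+(s-1)^2
\]
are all zero. So $(f,W)$ is a self-dual pair, $W\to k^P$ is onto, and
\[
  C=UV\qquad\text{for } U\coloneqq\langle1,x\rangle\text{ and }
  V\coloneqq\langle1,x^3\rangle\,.
\]

Condition (1) holds by the choice of $c$, and (2) holds because
$U^2V^2=\langle1,x,\dots,x^8\rangle$. As to (3), the space $Z(U)$ contains
$(y,-x)$ and $(x^3,-y)$, whose values at either point of $P$ are $(1,0)$ and
$(0,-1)$. The space $Z(V)$ contains $(z,-x^4)$ and $(c,(2s-1)y-z)$. Their values
are $(s,0)$ and $(0,s-1)$ at $p$, and $(s-1,0)$ and $(0,s)$ at $q$. Hence
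$(U,V)$ is admissible.
\end{example}

\begin{proposition}
\label{prop:general}
The variety $X$ of self-dual pairs is irreducible. The pairs in general position
form a nonempty open subset. For each $P$, so do the pairs with an admissible
factorization at $P$.
\end{proposition}

\begin{proof}
For a set $I$ of six points, let $X_I\subseteq X$ be the open subset on which
$W\to k^I$ is bijective. There $W$ is the graph of a linear map
$k^I\to k^{\Gamma\setminus I}$. Self-duality says that the images $b_i$ of the
standard basis vectors are pairwise orthogonal, with $f(b_i^2)=-\mu_i$. So a
point of $X_I$ amounts to nonzero weights on $\Gamma\setminus I$ together with
six pairwise orthogonal non-isotropic vectors.

Choosing these vectors one at a time exhibits $X_I$ as a tower of open subsets
of vector bundles over a torus, so it is irreducible. The $X_I$ cover $X$. Their
intersection is the locus of pairs in general position, and it contains
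Example~\ref{ex:RS}. This proves the first two claims.

Fix $P$, and restrict to the open set where $W\to k^P$ is onto and $C$ has no
common zero in $Y$. There $Y$ maps to the space $\mathbb P(C^*)=\mathbb P^3$.
The map $\Sym^2C\to L_Y\cap\Ker f$ goes from rank $10$ to rank $9$, so the image
of $Y$ lies on a quadric. It is an open condition that this quadric be unique
and smooth.

A smooth quadric is a Segre surface. So under this condition there is an
isomorphism $C\cong k^2\otimes k^2$ under which evaluation at each point of $Y$
is a decomposable tensor. Factoring these tensors gives $U$ and $V$ with $UV=C$
that satisfy (2). Conversely, any factorization satisfying (2) arises in this
way. It is unique up to interchanging $U$ and $V$, and replacing them by $hU$
and $h^{-1}V$ for a unit $h$ of $L_Y$. Neither change affects (1) or (3).

\'Etale locally on $X$, the factorization can be chosen to vary algebraically.
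The spaces $Z(U)$ and $Z(V)$ have constant rank $4$, as the proof of
Lemma~\ref{lem:syzygies}(a) shows. So (1) and (3) express the nonvanishing of
minors, and the locus in question is open. It is nonempty by
Example~\ref{ex:admissible}.
\end{proof}

In terms of the quadric, condition (1) says that no two points of $Y$ lie on a
line contained in it.

\section{Domains}
\label{sec:domains}

\noindent By Proposition~\ref{prop:general}, a general self-dual pair satisfies
the hypotheses of Corollary~\ref{cor:rigid}. It remains to replace the reduced
ring $R$ by a domain. The first method is the standard one of conductor squares;
see, for instance, \cite{LW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $R$ and $M$ be as in Corollary~\ref{cor:rigid}, and let $\widehat R$ and
$\widehat M$ be their completions at the homogeneous maximal ideal. Choose
distinct elements $y_\gamma\in k$, and let $\mathcal O$ be the semilocal ring of
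the affine line at these twelve points. Its completion is $L[[t]]$, with
$t=\prod_\gamma(y-y_\gamma)$.

Set $D\coloneqq\mathcal O\cap\widehat R$. Since $\widehat R$ contains
$t^3L[[t]]$, one has $\mathcal O/D\cong L[[t]]/\widehat R$, which has finite rank
over $k$. So $\mathcal O$ is a finite $D$-module, and $D$ is a noetherian domain
of dimension one by the Eakin--Nagata theorem. It is local, because every maximal
ideal of $\mathcal O$ contracts to $D\cap t\mathcal O$. Completing the sequence
$0\to D\to\mathcal O\to\mathcal O/D\to0$ gives $\widehat D=\widehat R$. By
Proposition~\ref{prop:gorenstein}, $D$ is Gorenstein, of embedding dimension $6$
and multiplicity $12$.

Each point of $\Gamma$ lies outside exactly five of the $P_i$. Hence there is an
isomorphism of $L[[t]]$-modules
\[
  \bigoplus_iL_{\Gamma\setminus P_i}[[t]]\cong L[[t]]^5\,.
\]
It identifies $\widehat M$ with an $\widehat R$-submodule containing
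$t^2L[[t]]^5$. The same argument as for $D$ shows that the torsion-free
$D$-module $\mathcal O^5\cap\widehat M$ has completion $\widehat M$. This module
has rank $5$. It is rigid and not free, since completion is faithfully flat.
\end{proof}

For part (b) we need a Galois twist that permutes the twelve points transitively
and also permutes the six summands. The difficulty is that Galois conjugation
might interchange $U_i$ and $V_i$. We control this in a subfamily where the
quadrics take a simple form.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Take $k=\mathbb C$ and $\Gamma=\mathbb Z/12$, and set $P_i\coloneqq\{i,i+6\}$
for $i\in\mathbb Z/6$. Call a function \emph{even} or \emph{odd} according to its
behavior under $\gamma\mapsto\gamma+6$. Even functions are viewed as functions
on $\mathbb Z/6$.

\smallskip
\emph{The subfamily.} Let $z$ be an odd function without zeros, and $A$ a space
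of even functions of rank $3$. Let $B$ be the space of even functions $b$ with
$\sum_\gamma a(\gamma)b(\gamma)=0$ for all $a\in A$. Then
\[
  \mu\coloneqq1/z\qquad\text{and}\qquad W\coloneqq A\oplus Bz
\]
define a self-dual pair. These pairs form an irreducible subvariety $X'$ of $X$.
It consists of all self-dual pairs for which $\mu$ is odd and $W$ is the sum of
an even and an odd subspace of rank $3$.

With suitable labelings, $X'$ contains Example~\ref{ex:RS} for $g$ even, and
Example~\ref{ex:admissible} for $s=1/2$ and $c=1$. Also, $X'$ is stable under
translation of $\Gamma$. By Proposition~\ref{prop:general}, its generic point is
in general position. Over an algebraic closure of the function field
$E\coloneqq k(X')$, it has an admissible factorization at each $P_i$. We work
with this generic point.

Put $\zeta\coloneqq z^2$. Write $k(A)$ for the function field of the
Grassmannian in which $A$ varies, and set $E_0\coloneqq k(A)(\zeta_j\mid
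j\in\mathbb Z/6)$. Thus $E$ is obtained from $E_0$ by adjoining square roots of
the $\zeta_j$.

\smallskip
\emph{The quadrics.} At $P_i$ one has $C=A_i\oplus B_iz$, where $A_i\subset A$
and $B_i\subset B$ are the subspaces vanishing at $i$. By general position, a
nonzero element of $A_i$ or $B_i$ has at most one further zero in $\mathbb Z/6$.
The five linear equations
\[
  q_i^+(j)=\zeta_j\,q_i^-(j)\qquad(j\neq i)
\]
have a nonzero solution $(q_i^+,q_i^-)$ in $\Sym^2A_i\oplus\Sym^2B_i$. This
solution must define the unique quadric in the proof of
Proposition~\ref{prop:general}. So it is unique up to a scalar, and the
discriminants $\delta_i^\pm$ of the binary forms $q_i^\pm$ are nonzero. They are
well defined up to squares, and can be taken in the field
$F_i\coloneqq k(A)(\zeta_j\mid j\ne i)$.

Moreover, $q_i^\pm(j)\neq0$ for $j\ne i$. Otherwise both values would vanish, and
the line through the two points of $P_j$ would lie on the quadric, contrary to
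condition (1). Hence $\zeta_j=q_i^+(j)/q_i^-(j)$. It follows that $F_i$ is the
function field over $k(A)$ of the space $\mathbb P^5$ of pairs $[q^+:q^-]$.

\smallskip
\emph{The twelve elements $\delta_i^\pm$ are independent in
$E^\times/(E^\times)^2$.} Let $\nu$ be the valuation of $F_i$ given by the prime
divisor of $\mathbb P^5$ on which $q^-$ is degenerate. Then $\nu(\delta_i^-)$ is
odd and $\nu(\delta_i^+)$ is even. We claim that for any set $J$ of four indices
different from $i$, the functions $(\zeta_l)_{l\in J}$ are algebraically
independent over $k(A)$ on this divisor.

Indeed, $\Sym^2A_i$ restricts on $J$ to a hyperplane
$\sum_{l\in J}\lambda_lx_l=0$, with all $\lambda_l\ne0$. Given general values
$\zeta_l$, the quadratic equation
\[
  \sum_{l\in J}\lambda_l\zeta_l\,b(l)^2=0
\]
has, over an algebraic closure, a solution $b\in B_i$ without zeros in $J$. So
these values are attained at a pair $(q^+,b^2)$, which proves the claim.

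Extend $\nu$ to $E_0$ so that $\zeta_i$ is a unit with transcendental residue.
By the claim, $\nu$ is trivial on $F_j$ for each $j\neq i$. In particular, it
vanishes on $\delta_j^\pm$ for $j\ne i$, and on every $\zeta_l$. Thus $\nu$ is
unramified in $E$, and $\delta_i^-$ is the only one of the twelve elements on
which it is odd. Interchanging $A$ and $B$, and replacing $\zeta$ by
$\zeta^{-1}$, gives such a valuation for $\delta_i^+$. Independence follows.

\smallskip
\emph{Descent.} Translation by $1$ induces an automorphism $\sigma$ of $E$ of
order $12$, with $\sigma(z(\gamma))=z(\gamma+1)$ and with $\sigma^6$ trivial on
$E_0$. Normalize so that $\delta_{i+1}^\pm=\sigma(\delta_i^\pm)$, and let $E'$
be obtained from $E$ by adjoining square roots of all the $\delta_i^\pm$. By
independence, $\sigma$ extends to $E'$ so that it permutes these square roots in
two cycles of length six. It still has order $12$.

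Let $\sigma$ act on $L=(E')^\Gamma$ by
$(\sigma x)(\gamma+1)=\sigma(x(\gamma))$. This action commutes with $f$, fixes
$z$, and preserves $W$. Factor $q_0^+=aa'$ and $q_0^-=bb'$ over the field
$E_0(\sqrt{\delta_0^+},\sqrt{\delta_0^-})$, which is fixed by $\sigma^6$. Then
$aa'=bb'z^2$, so the subspaces
\[
  U_0\coloneqq\langle a,\,bz\rangle\qquad\text{and}\qquad
  V_0\coloneqq\langle1,\,b'z/a\rangle
\]
of $L_{\Gamma\setminus P_0}$ satisfy $U_0V_0=C$. By uniqueness, this
factorization is admissible. Since $\sigma^6U_0=U_0$, the spaces
$U_i\coloneqq\sigma^iU_0$ are well defined for $i\in\mathbb Z/6$.

Form $R$ and $M=\bigoplus_iM_{U_i}$ over $E'$. They carry compatible semilinear
actions of $\sigma$, so they descend to a graded ring $R^\sigma$ and a graded
module $M^\sigma$ over the fixed field of $\sigma$. As $\sigma$ is transitive on
$\Gamma$, the ring $L^\sigma$ is a field. Hence $R^\sigma\subset L^\sigma[t]$ is
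a domain, and so is its completion, which lies in $L^\sigma[[t]]$. The remaining
properties can be checked after extending the ground field to an algebraic
closure of $E'$. There they are given by Proposition~\ref{prop:gorenstein} and
Corollary~\ref{cor:rigid}.
\end{proof}

\begin{remark}
\label{rem:larger}
Let $(D,\fm)$ be the domain in part (a), and choose $x\in\fm^2$ that is not a
square in its field of fractions. Then $D[y]/(y^2-x)$ is a Gorenstein local
domain, free over $D$, whose embedding dimension is one larger. Extension of
scalars preserves rigidity, torsion-freeness and non-freeness. Iterating gives a
counterexample in every embedding dimension $n\geq6$.
\end{remark}

\section{Loewy length three}

\noindent The artinian reduction of the ring in
Proposition~\ref{prop:gorenstein} has Loewy length four. We close by showing
that this cannot be lowered, whatever the rank of the module. For ideals in
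Gorenstein rings of minimal multiplicity the result is in \cite{HIW}. The count
of lengths with which the proof begins is the one used in
\cite[Proposition~5.2]{CGI}.

\begin{proposition}
\label{prop:loewy}
Let $(R,\fm)$ be a Gorenstein local ring of dimension one, and assume
$\fm^3\subseteq uR$ for some regular element $u\in\fm$. Then every finitely
generated torsion-free rigid $R$-module of constant rank is free.
\end{proposition}

\begin{proof}
Suppose $M$ is such a module, of rank $r>0$ and without free summands. Set
$S\coloneqq R/uR$ and $N\coloneqq M/uM$, and let $\fn$ be the maximal ideal of
$S$. Rigidity gives $\End_S(N)\cong\End_R(M)/u\End_R(M)$. The torsion-free
modules $M$ and $\End_R(M)$ have ranks $r$ and $r^2$. So
\cite[Corollary~4.7.11]{BH} yields equalities of lengths
\[
  \ell(N)=r\,\ell(S)\qquad\text{and}\qquad
  \lambda\coloneqq\ell(\End_S(N))=r^2\ell(S)\,.
\]
Since $\Ext^1_R(M,R)=0$, a surjection $N\to S$ would lift to a surjection
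$M\to R$. Thus $N$ has no free summand. As $S$ is self-injective, its socle
kills $N$; in particular $\fn\ne0$. If $\fn^2=0$, then $\ell(S)=2$ and $N$ is a
vector space of rank $2r$. This gives $\lambda=4r^2$, a contradiction.

So $\fn^2$ is the socle, $\fn^2N=0$, and $\ell(S)=n+2$ with
$n\coloneqq\ell(\fn/\fn^2)$. Put $a\coloneqq\ell(N/\fn N)$ and
$b\coloneqq\ell(\fn N)$, so that $(a+b)^2=(n+2)\lambda$. The kernel of a minimal
cover $(S/\fn^2)^a\to N$ is a vector space of rank $na-b$. Every map
$(S/\fn^2)^a\to N$ sends this kernel into $\fn N$. Hence
\[
  \lambda\ \ge\ a(a+b)-b(na-b)\ =\ (n+2)\lambda-(n+1)ab\,,
\]
which says that $ab\ge\lambda$. But $\End_S(N)$ contains $\Hom_S(N/\fn N,\fn N)$
as a proper submodule, so $\lambda>ab$. This is the desired contradiction.
\end{proof}

\begin{corollary}
\label{cor:bound}
Let $R$ be a standard graded Gorenstein domain of dimension one and embedding
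dimension $n$. If its localization at the homogeneous maximal ideal has a
non-free rigid torsion-free module, then the multiplicity of $R$ is at least
$2n$. For $n=6$ this bound is attained.
\end{corollary}

\begin{proof}
Let $u$ be a nonzero linear form. By Proposition~\ref{prop:loewy}, the socle of
$R/uR$ lies in some degree $d\ge3$. The Hilbert function of $R/uR$ is symmetric,
so it takes the values $1,n-1,n-1,1$ in the four distinct degrees $0,1,d-1,d$.
The length of $R/uR$ is the multiplicity of $R$, which is therefore at least
$2n$. The last claim is Theorem~\ref{thm:main}(b).
\end{proof}

\begin{remark}
For modules of arbitrary rank, the conjecture is now undecided only in embedding
dimensions $3$, $4$ and $5$. Our rings are not complete intersections, for a
standard graded complete intersection of codimension five has multiplicity at
least $32$. That case of the conjecture is left open.
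\end{remark}

\end{document}
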